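\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\Res}{Res}

\title{Integrable Spherical Brane Model to All Orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical brane model consists of $N$ free two-dimensional scalars whose boundary values lie on a sphere. Lukyanov and Zamolodchikov conjectured a closed formula for its boundary energy in a magnetic field, and Gheisarieha, Yazdi and Arabi Ardehali verified the first two terms of its $1/N$ expansion. We derive the formula from the path integral to all orders in $1/N$, without assuming integrability. With a suitable local regulator, the effective action of the Lagrange multiplier depends only on the spectrum of an operator of Benjamin--Ono type. Two Schwinger--Dyson identities then reduce the partition function, at any temperature and field, to the configuration integral of a one-dimensional hard-rod gas with reversed contours. Its zero-temperature limit gives the conjectured coefficients.
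\end{abstract}

\section{Introduction}

A quantum degree of freedom with Ohmic friction can be described as the boundary value of a free massless field in two dimensions \cite{CL,CT}. When it moves on $S^{N-1}$, one obtains the \emph{spherical brane model}. This is the continuum limit of the $O(N)$ chain with inverse-square interactions \cite{Kos}, and for $N=2$ it is the dissipative rotor used for tunnel junctions and Coulomb blockade \cite{AES,LZ}. The model is asymptotically free and generates a scale $E^*$, below which it flows to the Dirichlet condition.

Lukyanov and Zamolodchikov \cite{LZ} argued that the model is integrable, and conjectured the full expansion of its boundary energy $\mathcal E$ in powers of a magnetic field $H$. For $N=1,2,3$ they also gave representations of the finite-temperature partition function through ordinary differential equations, but found none for general $N$. To our knowledge, the strongest direct test of their conjecture is due to Gheisarieha, Yazdi and Arabi Ardehali \cite{GYA}. They evaluated the large-$N$ saddle point and its one-loop determinant at zero temperature, and found agreement at leading and next-to-leading order.

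Here we sum the entire $1/N$ expansion. There are two results:
\begin{enumerate}
\item At every radius and field, the partition function is given to all orders in $1/N$ by the explicit eigenvalue integral \eqref{eq:main}.
\item The Lukyanov--Zamolodchikov formula \eqref{eq:LZ} holds for every power of $H$, to all orders in $1/N$.
\end{enumerate}
No integrals of motion, scattering matrix or Bethe ansatz are assumed. We compute with one particular local regulator and, as usual, take the renormalized theory to be independent of this choice. Our statements concern the $1/N$ series. They do not exclude corrections smaller than every power of $1/N$.

Our spectral analysis is modelled on that of the Benjamin--Ono Lax operator by G\'erard and Kappeler \cite{GK} (see also \cite{NS}). From their work come the use of the shift operator, the product and trace formulas, and the idea of taking spectral gaps as coordinates. In their setting the gaps are action variables for a symplectic structure. Our operator acts on frequencies of both signs, and we determine the distribution of its gaps from Schwinger--Dyson equations instead. The resulting measure contains a nontrivial Jacobian, which is responsible for the combination $N-1$ in the conjecture.

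Section~\ref{sec:model} states the conjecture and defines the regulated path integral. Section~\ref{sec:spectral} expresses the action through eigenvalues. Section~\ref{sec:solution} finds their distribution, derives the conjecture, and checks the answer against Feynman diagrams and the known beta function. Section~\ref{sec:future} discusses open problems. The appendix contains the power counting needed to exchange limits.

\section{The model, the conjecture, and the regulator}\label{sec:model}

On the half-cylinder $\sigma\le0$, $\tau\sim\tau+2\pi R$, the model is defined by
\begin{equation}
\mathcal A_{\rm cyl}=\frac1{4\pi}\int\dd\sigma\,\dd\tau\,(\nabla\boldsymbol X)^2-2\int\dd\tau\,\boldsymbol H\cdot\boldsymbol X\big|_{\sigma=0},
\qquad \boldsymbol X^2\big|_{\sigma=0}=\frac1{g_0}.
\end{equation}
The boundary energy is $\mathcal E=-\lim_{R\to\infty}\log Z/(2\pi R)$. Its value at $H=0$ depends on a counterterm, so we consider
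\begin{equation}
\mathcal E(H)-\mathcal E(0)=E^*\sum_{k\ge1}C_k\Big(\frac H{E^*}\Big)^{2k},
\end{equation}
with $E^*$ normalized by $C_1=-1$. The conjecture of \cite{LZ} is
\begin{equation}
C_k=(-1)^k(2\Delta)^{1-k}\,\frac{\Gamma\big((2k-1)\Delta\big)}{k!\,\Gamma(\Delta)^{2k-1}}\,(2k-1)^{k(1-2\Delta)+\Delta-1},
\qquad \Delta=\frac1{N-1}.\label{eq:LZ}
\end{equation}

Rescale $\tau$ to have period $2\pi$. We write $\oint=\int_0^{2\pi}\frac{\dd\tau}{2\pi}$, $D=-i\partial_\tau$, $|m\rangle=e^{im\tau}$ and $h=2\pi RH$. As in \cite{GYA}, we impose the constraint with a Lagrange multiplier $U$ and integrate out the bulk. This leaves the boundary action
\begin{equation}
\oint\Big(\frac12\boldsymbol X\cdot B\boldsymbol X-\frac U{2g_0}-2\boldsymbol h\cdot\boldsymbol X\Big),\qquad B=|D|+U .
\end{equation}
We split $U=x+u$, where $x$ is constant and $u=\sum_{k\ne0}u_ke^{ik\tau}$. Both are integrated in the imaginary direction through a saddle point with $x>0$ and $u=0$. Integrating out $\boldsymbol X$ and adding a regulator, we have $Z=\int\dd x\,\mathcal Du\,e^{-\mathcal A}$ with
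\begin{equation}
\mathcal A=\frac N2\log\det B-2h^2\langle0|B^{-1}|0\rangle-\frac x{2g_0}-\beta\,\mathcal I,\label{eq:action}
\end{equation}
where
\begin{equation}
\mathcal I=\oint\Big(U|D|U+\frac13U^3\Big),\qquad \beta=\frac N{(\Lambda R)^2}.
\end{equation}

The regulator is irrelevant at energies below $\Lambda$, and it is local in two dimensions. Indeed, if $U=i\varphi/\sqrt{2\beta}$, then $\varphi$ is the boundary value of one more free scalar, and the interaction is a boundary potential proportional to $i\Lambda(\varphi\boldsymbol X^2+\varphi^3/3)$. This resembles the cubic completion of the $O(N)$ model in \cite{FGK}. The functional $\mathcal I$ is the Benjamin--Ono Hamiltonian, whose Gibbs measure was constructed in \cite{Tz}.

At finite $\Lambda$, only the $u$-independent determinants diverge (Appendix~\ref{app:field}). We cut these off, together with the modes of $u$, at a mode number $K\propto R$. Apart from a constant, their divergence is a term $x\log K$, which is absorbed into $1/g_0$.

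The $1/N$ expansion is the loop expansion of \eqref{eq:action} with $h^2$, $1/g_0$ and $\beta$ proportional to $N$. At each order we first take $K\to\infty$. To find $\mathcal E$ we then take $R\to\infty$, and finally $\Lambda\to\infty$ at fixed $E^*$.

\section{Spectral form of the effective action}\label{sec:spectral}

In this section $x>0$ is fixed and $u$ is a small real trigonometric polynomial. All the identities are identities between power series in the $u_k$, so they also hold for imaginary $u$.

\subsection{The eigenvalue problem}

Let $\Sigma|m\rangle=\Sigma_m|m\rangle$, with $\Sigma_m=1$ for $m\ge0$ and $\Sigma_m=-1$ for $m<0$. Consider
\begin{equation}
Bf=\lambda\Sigma f,\qquad\text{equivalently}\qquad Lf=\lambda f,\quad L=\Sigma B=D+\Sigma U .
\end{equation}
Since $B$ is positive, the eigenvalues are real and the eigenvectors are complete. The antilinear map $f\mapsto e^{-i\tau}\bar f$ conjugates $L$ to $-1-L$. The spectrum therefore consists of pairs $\lambda_n$ and $-1-\lambda_n$ with $n\ge0$. At $u=0$ we have $\lambda_n=n+x$, and all eigenvalues are simple.

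If $\Sigma$ were the identity, $u$ could be gauged away. Hence at any fixed order in $u$ we have $\lambda_n=n+x$ for large $n$. We can thus write
\begin{equation}
\lambda_n=n+x+\sum_{k>n}\gamma_k,\qquad \gamma_k=1+\lambda_{k-1}-\lambda_k\quad(k\ge1),\label{eq:gaps}
\end{equation}
and we call the $\gamma_k$ gaps. In second-order perturbation theory for $\lambda_n$, the intermediate modes $n\pm k$ cancel if $k\le n$. If $k>n$ they contribute $-u_ku_{-k}[1/k+1/(k+2x)]$. Therefore
\begin{equation}
\gamma_k=-\frac{2(k+x)}{k(k+2x)}\,u_ku_{-k}+O(u^3).\label{eq:quad}
\end{equation}
The leading term is positive for imaginary $u$.

Put $Q(z)=z(z+1)$ and $F(z)=\det(B-z\Sigma)$. We normalize $F$ so that at $u=0$ it equals $F_0(z)=1/[\Gamma(x-z)\Gamma(x+1+z)]\propto\prod_n[Q(n+x)-Q(z)]$. Then
\begin{equation}
\frac{F(z)}{F_0(z)}=\prod_{n\ge0}\frac{Q(\lambda_n)-Q(z)}{Q(n+x)-Q(z)},\label{eq:product}
\end{equation}
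because both sides have the same zeros and poles and tend to one as $z\to\infty$ away from the poles.

Let $S$ be multiplication by $e^{i\tau}$. The diagonal part of $B-z\Sigma$ is $(m-z)\Sigma_m+x$, and $S$ commutes with $u$. Hence
\begin{equation}
\begin{split}
S\big(B-(z-1)\Sigma\big)S^{-1}&=B-z\Sigma+2z\,|0\rangle\langle0|,\\
S^{-1}\big(B-(z+1)\Sigma\big)S&=B-z\Sigma-2(z+1)\,|{-1}\rangle\langle-1| .
\end{split}
\end{equation}
Taking determinants, with $G(z)=(B-z\Sigma)^{-1}$, gives
\begin{equation}
\frac{F(z-1)}{F(z)}=1+2z\,G_{00}(z),\qquad \frac{F(z+1)}{F(z)}=1-2(z+1)\,G_{-1,-1}(z).\label{eq:shift}
\end{equation}
Differentiating the first relation at $z=0$, we find
\begin{equation}
\langle0|B^{-1}|0\rangle=\sum_{n\ge0}\frac1{Q(\lambda_n)}.\label{eq:G00}
\end{equation}
Together with \eqref{eq:product} at $z=0$, this expresses the unregulated action through the $\lambda_n$.

\subsection{A family of flows}

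For a function $\eta(\tau)$, define a vector field $T_\eta$ on the space of Lagrange multipliers by
\begin{equation}
T_\eta U=D\psi,\qquad \psi=B^{-1}\eta .
\end{equation}
It leaves $x$ fixed. Regarding $\psi$, $\eta$ and $(D\psi)$ as multiplication operators, we have
\begin{equation}
T_\eta B=(D\psi)=B\psi\Sigma-\Sigma\psi B+[\Sigma,\eta].\label{eq:key}
\end{equation}
To check this, take the matrix element between $\langle m+k|$ and $|m\rangle$ and use $\eta_k=|k|\psi_k+(U\psi)_k$. The terms containing $U\psi$ cancel. What remains is
\begin{equation}
k=k\,\Sigma_m\Sigma_{m+k}+|k|\,(\Sigma_{m+k}-\Sigma_m),
\end{equation}
which holds for each choice of signs. This is a form of Cotlar's identity for the Hilbert transform \cite{Cot}.

Normalize the eigenvectors by $\langle f_n|\Sigma|f_n\rangle=1$, so that $P_n=|f_n\rangle\langle f_n|=-\Res_{z=\lambda_n}G(z)$. Equation \eqref{eq:key} is unchanged if $B$ is replaced by $B-z\Sigma$ on its right-hand side. Using $T_\eta G=-G(T_\eta B)G$, we obtain
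\begin{equation}
T_\eta\lambda_n=\langle f_n|[\Sigma,\eta]|f_n\rangle,\qquad
T_\eta P_n=-\psi\Sigma P_n+P_n\Sigma\psi+\Res_{z=\lambda_n}G[\Sigma,\eta]G .\label{eq:flow}
\end{equation}

As a first application, we show that the regulator also depends only on the spectrum. Substituting $|D|\psi=\eta-U\psi$ and integrating by parts gives
\begin{equation}
T_\eta\mathcal I=\oint\big(2|D|U+U^2\big)D\psi=2\oint UD\eta .\label{eq:TI}
\end{equation}
On the other hand, $Q(\lambda)=Q(-1-\lambda)$, so a sum over $n\ge0$ is half the sum over the whole spectrum. Since $[\Sigma,\eta]$ has zero diagonal and anticommutes with $\Sigma$,
\begin{equation}
T_\eta\sum_nQ(\lambda_n)=\tfrac12\tr\big((2L+1)\Sigma[\Sigma,\eta]\big)=-\tr\big(U[\Sigma,\eta]\big)=-2\oint UD\eta .\label{eq:TQ}
\end{equation}
Every variation of $u$ has the form $T_\eta U$, so $\mathcal I=x^3/3-\sum_n[Q(\lambda_n)-Q(n+x)]$. Altogether,
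\begin{equation}
\boxed{\;\mathcal A=\mathcal A\big|_{u=0}+\sum_{n\ge0}\big[V(\lambda_n)-V(n+x)\big],\qquad V=\frac N2\log Q-\frac{2h^2}Q+\beta Q.\;}\label{eq:spectral}
\end{equation}

\subsection{Two special flows}

Write $T_0$ and $T_1$ for the flows with $\eta=1$ and $\eta=e^{i\tau}$, and define
\begin{equation}
\sigma_n=\langle-1|P_n|0\rangle,\qquad \bar\sigma_n=\langle0|P_n|{-1}\rangle .
\end{equation}
Since $BS=SB+S\Sigma$, we have both $Bf_n=\lambda_n\Sigma f_n$ and $BSf_n=(\lambda_n+1)S\Sigma f_n$. Multiply these by $\psi$, integrate over $\tau$, and move $B$ onto $\psi$. This gives
\begin{equation}
\langle0|\psi\Sigma|f_n\rangle=\frac{\langle0|\eta|f_n\rangle}{\lambda_n},\qquad
\langle-1|\psi\Sigma|f_n\rangle=\frac{\langle-1|\eta|f_n\rangle}{\lambda_n+1}.\label{eq:psi}
\end{equation}
The corresponding relations for $\langle f_n|\Sigma\psi$ follow by applying \eqref{eq:psi} to $\bar\eta$ and conjugating.

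For $T_0$ the commutator $[\Sigma,\eta]$ vanishes, and \eqref{eq:flow} becomes
\begin{equation}
T_0\lambda_n=0,\qquad T_0\sigma_n=\frac{\sigma_n}{Q(\lambda_n)},\qquad T_0\bar\sigma_n=-\frac{\bar\sigma_n}{Q(\lambda_n)}.\label{eq:T0}
\end{equation}
For $T_1$ we have $[\Sigma,\eta]=2|0\rangle\langle-1|$, so
\begin{equation}
T_1\lambda_n=2\sigma_n,\qquad
T_1\bar\sigma_n=\Res_{z=\lambda_n}\Big[\frac{G_{-1,-1}}z-\frac{G_{00}}{z+1}+2G_{00}G_{-1,-1}\Big].\label{eq:T1}
\end{equation}
The coefficient of the double pole of the bracket is $r_n:=2\sigma_n\bar\sigma_n$. By \eqref{eq:shift}, the bracket equals
\[
\frac1{2Q(z)}\Big[1-\frac{F(z+1)F(z-1)}{F(z)^2}\Big].
\]
By the product formula, its singular part at $z=\lambda_n$ is that of
\begin{equation}
\frac1{(z-\lambda_n)^2}\Big[1-\frac1{(z+\lambda_n+1)^2}\Big]\rho_n(z),
\end{equation}
where the function
\begin{equation}
\rho_n(z)=\frac1{2Q(z)}\prod_{m\ne n}\Big[1-\frac1{(z-\lambda_m)^2}\Big]\Big[1-\frac1{(z+\lambda_m+1)^2}\Big]\label{eq:rho}
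\end{equation}
does not involve $\lambda_n$. Set $\omega(\lambda)=1-(2\lambda+1)^{-2}=Q(\lambda)/(\lambda+\frac12)^2$. The two Laurent coefficients are $r_n=\omega\rho_n$ and $T_1\bar\sigma_n=\frac12\omega'\rho_n+\omega\rho_n'$, evaluated at $\lambda_n$. With $\partial_n=\partial/\partial\lambda_n$, we conclude that
\begin{equation}
T_1\bar\sigma_n=\partial_nr_n+r_n\,\partial_n\Big[\log\big(\lambda_n+\tfrac12\big)-\tfrac12\log Q(\lambda_n)\Big].\label{eq:T1sigma}
\end{equation}

At $u=0$, the only factors of $\rho_n(\lambda_n)$ that vanish are $1-(\lambda_n-\lambda_{n\pm1})^{-2}$. With the convention $\gamma_0=1$, it follows that
\begin{equation}
r_n=\gamma_n\gamma_{n+1}\times(\text{an invertible power series in the gaps}).\label{eq:unit}
\end{equation}

\section{All-orders solution in the $1/N$ expansion}\label{sec:solution}

\subsection{Schwinger--Dyson equations}

Let $\langle\cdots\rangle$ denote the average over $u$ at fixed $x$. To integrate by parts along $T_\eta$ we need its divergence. Use $\delta\psi=-B^{-1}(\psi\,\delta u)$ and the symmetry $(B^{-1})_{kl}=(B^{-1})_{-l,-k}$:
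\begin{equation}
\begin{split}
\sum_k\frac{\partial(k\psi_k)}{\partial u_k}&=-\sum_{k,l}k\,(B^{-1})_{kl}\,\psi_{l-k}\\
&=\frac12\sum_{k,l}(l-k)(B^{-1})_{kl}\,\psi_{l-k}=\frac12\,T_\eta\log\det B .
\end{split}\label{eq:div}
\end{equation}
Appendix~\ref{app:field} repeats this step with the cutoff $K$ in place and shows that no extra term survives as $K\to\infty$. Thus, for $j=0,1$,
\begin{equation}
\Big\langle T_j\mathcal O+\mathcal O\;T_j\big(\tfrac12\log\det B-\mathcal A\big)\Big\rangle=0 .\label{eq:SD}
\end{equation}

From now on $\Phi$ denotes a function of the eigenvalues. Since $T_0$ preserves the spectrum, \eqref{eq:SD} gives $\langle T_0\mathcal O\rangle=0$. For $m\ne n$, choose $\mathcal O=\bar\sigma_n\sigma_m\Phi/[Q(\lambda_m)^{-1}-Q(\lambda_n)^{-1}]$, whose denominator is nonzero at $u=0$. Then \eqref{eq:T0} gives
\begin{equation}
\langle\bar\sigma_n\sigma_m\Phi\rangle=0\qquad(m\ne n).\label{eq:offdiag}
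\end{equation}

Next take $j=1$ and $\mathcal O=\bar\sigma_n\Phi$. By \eqref{eq:spectral} and \eqref{eq:T1},
\begin{equation}
\Big\langle\Phi\,T_1\bar\sigma_n+\sum_m2\bar\sigma_n\sigma_m\Big[\partial_m+\frac{Q'(\lambda_m)}{2Q(\lambda_m)}-V'(\lambda_m)\Big]\Phi\Big\rangle=0 .\label{eq:sum}
\end{equation}
Only $m=n$ survives, by \eqref{eq:offdiag}. When we insert \eqref{eq:T1sigma}, the terms $Q'/2Q$ cancel and we are left with
\begin{equation}
\big\langle\big(\partial_n-W'(\lambda_n)\big)(r_n\Phi)\big\rangle=0,\qquad W(\lambda)=V(\lambda)-\log\big(\lambda+\tfrac12\big).\label{eq:loop}
\end{equation}
These equations involve the eigenvalues alone.

To solve them, define
\begin{equation}
t_k=\sum_{n<k}W'(\lambda_n),\qquad \nabla_k=\frac\partial{\partial\gamma_k}-t_k=\sum_{n<k}\big(\partial_n-W'(\lambda_n)\big),\qquad\nabla_0=0 .
\end{equation}
The $\nabla_k$ commute with each other, and $[\nabla_j,\gamma_k]=\delta_{jk}$ for $j,k\ge1$. After absorbing the invertible factor of \eqref{eq:unit} into $\Phi$, equation \eqref{eq:loop} reads
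\begin{equation}
\big\langle(\nabla_{n+1}-\nabla_n)\,\gamma_n\gamma_{n+1}\Phi\big\rangle=0 ,\label{eq:loop2}
\end{equation}
where derivatives act on everything to their right. We claim that this implies
\begin{equation}
\langle\nabla_k\,\gamma_k\Phi\rangle=0\qquad\text{for all }k\ge1\text{ and all }\Phi.\label{eq:loop3}
\end{equation}
The case $k=1$ is \eqref{eq:loop2} with $n=0$. Assume the claim for $k$, and put $\mathcal L(\Phi)=\langle\nabla_{k+1}\gamma_{k+1}\Phi\rangle$. Equation \eqref{eq:loop2} with $n=k$ gives $\mathcal L(\gamma_k\Phi)=0$ for all $\Phi$. Also $\mathcal L(\nabla_k\gamma_k\Phi)=0$, because $\nabla_k\gamma_k$ commutes with $\nabla_{k+1}\gamma_{k+1}$. Since $\Phi=\nabla_k\gamma_k\Phi-\gamma_k\nabla_k\Phi$, we get $\mathcal L=0$, which completes the induction.

Equations \eqref{eq:loop3} determine every $\langle\Phi\rangle$ order by order. Indeed, $V'>0$, so $t_k$ is invertible and of order $N$. Replacing $\Phi$ by $\Phi/t_k$ gives
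\begin{equation}
\langle\gamma_k\Phi\rangle=\Big\langle\frac\partial{\partial\gamma_k}\,\frac{\gamma_k\Phi}{t_k}\Big\rangle ,
\end{equation}
whose right-hand side has an explicit factor $1/N$. Writing $\Phi=\Phi|_{\gamma=0}+\sum_k\gamma_k\Phi_k$, we obtain each order of $\langle\Phi\rangle$ from lower orders.

The same equations are the integration-by-parts identities of the measure
\begin{equation}
\prod_{k\ge1}\dd\gamma_k\ \prod_{n\ge0}e^{-W(\lambda_n)+W(n+x)},\qquad 0<\gamma_k<\infty .\label{eq:rods}
\end{equation}
Hence \eqref{eq:rods} is the distribution of the eigenvalues to all orders in $1/N$. For negative $\gamma_k$ we would have $\lambda_k-\lambda_{k-1}>1$, which describes hard rods of unit length in the potential $W$ \cite{Tonks,Percus}. The imaginary contour for $u$ reverses each gap contour. We still call \eqref{eq:rods} the rod measure.

\subsection{The partition function at finite $R$}

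It remains to compare normalizations. Let $\Xi(x)=\int\mathcal Du\,e^{-\mathcal A+\mathcal A|_{u=0}}$, and let $\Xi_{\rm rod}(x)$ be the integral of \eqref{eq:rods}. For both,
\begin{equation}
\big(N\partial_N+h^2\partial_{h^2}+\beta\partial_\beta\big)\log\Xi=-\Big\langle\sum_n\big[V(\lambda_n)-V(n+x)\big]\Big\rangle .\label{eq:euler}
\end{equation}
The operator on the left multiplies the $\ell$-loop term by $1-\ell$. For $\ell\ge2$ the right-hand sides converge and agree (Appendix~\ref{app:field}). So $\log\Xi$ and $\log\Xi_{\rm rod}$ differ only at one loop. By \eqref{eq:quad},
\begin{equation}
\frac{\Xi(x)}{\Xi_{\rm rod}(x)}\propto\prod_{k=1}^K\frac{k+2x}{k+x}\simeq\frac{\sqrt\pi\,(K/4)^x}{\Gamma(x+\frac12)},
\end{equation}
where $K$ gaps are kept in $\Xi_{\rm rod}$.

The other $x$-dependent divergences are $\det(|D|+x)\propto K^{2x}/[\Gamma(x)\Gamma(x+1)]$ and a factor $K^{-2x}$ in $\Xi_{\rm rod}$. The latter comes from $\prod_k1/t_k$ with $t_k\simeq\beta k(k+2x)$. All of them are absorbed by holding fixed
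\begin{equation}
\theta=\frac1{2g_0}-(N+1)\log K-\log4+\frac\beta3 .\label{eq:theta}
\end{equation}
Define
\begin{equation}
\begin{split}
w(\lambda)&=e^{-W(\lambda)}=\frac{\lambda+\frac12}{[\lambda(\lambda+1)]^{N/2}}\exp\Big[\frac{2h^2}{\lambda(\lambda+1)}-\beta\lambda(\lambda+1)\Big],\\
\Omega(x)&=\frac{[\Gamma(x)\Gamma(x+1)]^{N/2}}{\Gamma(x+\frac12)}\exp\Big[\frac{2h^2}x+\frac\beta3(x^3-x)\Big].
\end{split}
\end{equation}
Collecting factors gives $Z\propto\int\dd x\,e^{\theta x}\,\Omega(x)\,K^{2x}\,\Xi_{\rm rod}(x)$. We use $\Omega(x)=w(x)\,\Omega(x+1)$ and rename the number of gaps $M$. The result is
\begin{equation}
\boxed{\;Z\propto\int\dd x\,e^{\theta x}\lim_{M\to\infty}\beta^M(M!)^2M^{2x}\,\Omega(x+M)\int_{\mathbb R_+^M}\dd^M\gamma\prod_{n=0}^{M-1}w(\lambda_n)\;}\label{eq:main}
\end{equation}
with $\lambda_n=n+x+\gamma_{n+1}+\dots+\gamma_M$. This holds to all orders in $1/N$, for every $R$, $H$ and $\Lambda$. The omitted factor is independent of $\theta$ and $H$.

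\subsection{The large-$R$ limit and its renormalization}

Set $n=R\nu$, $\lambda_n=R\,y(\nu)$ and $t_n=t(\nu)$. As $R\to\infty$,
\begin{equation}
W(Ry)\simeq v(y)=(N-1)\log(Ry)-\frac{8\pi^2H^2}{y^2}+\frac{Ny^2}{\Lambda^2}.
\end{equation}
The Jacobian $\lambda+\frac12$ has turned $N$ into $N-1$.

Appendix~\ref{app:rod} shows that at each order in $1/N$, the part of $\log Z$ linear in $R$ is the extremum over $x$ and the $\gamma_k$ of
\begin{equation}
(\theta+2\log M)\,x+\log\Omega(x+M)+\sum_{k=1}^M\big[1+\log(\beta k^2\gamma_k)\big]-\sum_{n<M}W(\lambda_n).\label{eq:mf}
\end{equation}
Here the sums become integrals over $\nu$, and $M/R\to\infty$ at the end. Varying $\gamma_k$ gives $\gamma_k=1/t_k$. Together with the definitions of $\gamma_k$ and $t_k$, this means
\begin{equation}
\frac{\dd y}{\dd\nu}=1-\frac1t,\qquad\frac{\dd t}{\dd\nu}=v'(y),\qquad t(0)=0 .\label{eq:ode}
\end{equation}
Hence $t-\log t-v(y)$ is constant, and $t$ increases from $0$ to $\infty$.

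The constant is fixed by varying $x$. Since $(\log\Omega)'\simeq W$ at large $R$, we get $t_M=\theta+2\log M+W(\lambda_M)$. As $M/R\to\infty$ we also have $t_M/(\beta M^2)\to1$. Therefore
\begin{equation}
t-\log t=v(y)+\theta-\log\beta .\label{eq:eos}
\end{equation}
In particular, the constant does not depend on $H$. With $\xi=\Delta t$ and $q=8\pi^2\Delta H^2$, this equation becomes
\begin{equation}
\xi-\Delta\log\xi=\log\frac y{y_0}-\frac q{y^2}+N\Delta\,\frac{y^2}{\Lambda^2},\qquad Ry_0=\big(\beta\Delta\,e^{-\theta}\big)^\Delta .\label{eq:curve}
\end{equation}
The scale $y_0$ is independent of $H$. It is also independent of $R$ in the large-$R$ limit, by \eqref{eq:theta} with $K\propto R$ and $\beta\propto R^{-2}$.

Differentiating the extremum with respect to $H^2$ gives
\begin{equation}
\frac{\partial\log Z}{\partial H^2}=\sum_{n\ge0}\frac{8\pi^2R^2}{Q(\lambda_n)}
\simeq R\int_0^\infty\dd\nu\,\frac{8\pi^2}{y^2}
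=R\int_0^\infty\dd t\,\frac{8\pi^2}{y^2v'(y)}
=R\int_0^\infty\dd t\,\frac{\partial y}{\partial H^2}\Big|_t ,\label{eq:mag}
\end{equation}
where we used \eqref{eq:ode} and then \eqref{eq:eos}. At large $\nu$ we have $y\sim\nu$, so the region $y\gtrsim\Lambda$ contributes $O(1/\Lambda)$ to the integral. We can therefore take $\Lambda\to\infty$ at fixed $y_0$, with no further counterterm:
\begin{equation}
\boxed{\;\mathcal E(H)-\mathcal E(0)=-\frac1{2\pi\Delta}\int_0^\infty\dd\xi\,\big(y-Y\big),\qquad y\,e^{-q/y^2}=Y:=y_0\,e^\xi\,\xi^{-\Delta}.\;}\label{eq:energy}
\end{equation}

To expand in $H$, write $y=Ye^z$, so that $ze^{2z}=q/Y^2$. Lagrange inversion, as used at leading order in \cite{GYA}, gives
\begin{equation}
y=\sum_{k\ge0}\frac{(1-2k)^{k-1}}{k!}\,q^k\,Y^{1-2k}.
\end{equation}
For $s=2k-1>0$ we have $\int_0^\infty\dd\xi\,e^{-s\xi}\xi^{s\Delta}=\Delta\,\Gamma(s\Delta)\,s^{-s\Delta}$, and this integral may be expanded in $\Delta$ term by term. Hence
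\begin{equation}
\mathcal E(H)-\mathcal E(0)=\frac1{2\pi}\sum_{k\ge1}\frac{(-1)^k}{k!}\,s^{k-1-s\Delta}\,\Gamma(s\Delta)\,\frac{(8\pi^2\Delta H^2)^k}{y_0^{\,s}} .
\end{equation}
The normalization $C_1=-1$ fixes $y_0=4\pi\Delta\,\Gamma(\Delta)\,E^*$, and we arrive at
\begin{equation}
\boxed{\;C_k=(-1)^k(2\Delta)^{1-k}\,\frac{\Gamma(s\Delta)}{k!\,\Gamma(\Delta)^s}\;s^{k-1-s\Delta},\qquad s=2k-1.\;}\label{eq:Ck}
\end{equation}
Since $k-1-s\Delta=k(1-2\Delta)+\Delta-1$, this is exactly \eqref{eq:LZ}. The conjecture therefore holds to all orders in $1/N$.

\subsection{Comparison with Feynman diagrams}

The new orders are easiest to see by writing \eqref{eq:Ck} as
\begin{equation}
C_k=\frac{(1-2k)^{k-2}}{k!}\Big(\frac\Delta2\Big)^{k-1}\exp\Big[-s\Delta\log s+\sum_{j\ge2}\frac{\zeta(j)}j\,(s^j-s)(-\Delta)^j\Big].\label{eq:zeta}
\end{equation}
The first two orders in $1/N$ are those of \cite{GYA}. The zeta values first enter at the next order.

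The finite-$R$ formula can also be tested directly. By \eqref{eq:quad} and \eqref{eq:spectral}, the quadratic action at $\beta=0$ is $-\sum_{k\ne0}\mathcal K(|k|)\,u_ku_{-k}$, with
\begin{equation}
\mathcal K(k)=\frac{2h^2}{x^2(k+x)}+\frac N2\Big[\frac1{xk}+\frac{2(k+x)}{k(k+2x)}\sum_{n=1}^{k-1}\frac1{n+x}\Big].
\end{equation}
This is the kernel obtained from diagrams in \cite{GYA}, where $x$ is called $ER$.

The Jacobian is first tested at two loops. Our derivation applies equally to the loop expansion at $N=h=0$. There the only two-loop diagram in $\log\Xi$ is the sunset,
\begin{equation}
-\frac1{4\beta}\sum_{j,l\ge1}\frac1{(j+x)(l+x)(j+l+x)} .
\end{equation}
With $a_k=1/[k(k+2x)]$ and $b_n=\sum_{k>n}a_k$, the corresponding term of $\log\Xi_{\rm rod}$ is
\begin{equation}
\frac1\beta\sum_{n\ge0}\Big[\frac{b_n}{n+x+\frac12}-b_n^2-\sum_{k>n}a_k^2\Big].
\end{equation}
As $x\to0$ these become standard Euler sums. The first expression equals $-\zeta(3)/2\beta$. The second equals $(\frac72-3-1)\,\zeta(3)/\beta$, where the $\frac72$ comes from the Jacobian. The two agree.

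\subsection{Connection with the running coupling}

In the equation for $x$, the quantity $t_n$ is the contribution of the lowest $n$ eigenvalues, while the full sum is balanced by $1/2g_0$. It is therefore natural to define a running coupling at the scale $y$ by $t=1/2g$. At $H=0$ and $\Lambda=\infty$, equation \eqref{eq:eos} gives
\begin{equation}
y\,\frac{\dd}{\dd y}\,\frac1g=\frac{2(N-1)}{1-2g}=2(N-1)(1+2g+\dots).
\end{equation}
Both scheme-independent coefficients agree with \cite{GiKh}, including their full dependence on $N$. The closed form is specific to this definition of $g$.

\section{Future directions}\label{sec:future}

\subsection{Extension beyond the $1/N$ expansion}

The series in \eqref{eq:zeta} converges for $N>2k$, but convergence does not rule out exponentially small corrections. The gap integrals in \eqref{eq:main} converge at finite $N$, which suggests that the formula may be exact. We have not shown this. It would require control of the eigenvalues at large imaginary $u$, where they are complex and can collide.

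\subsection{Extension to the integrals of motion}

Let $\mathcal P_M(\lambda)$ be the gap integral in \eqref{eq:main}, as a function of $\lambda=x+M$. Its generating function $\mathcal P=\sum_Me^{-cM}\mathcal P_M$ obeys the delay equation
\begin{equation}
\mathcal P'(\lambda+1)=-e^{-c}\,w(\lambda)\,\mathcal P(\lambda),
\end{equation}
of the kind familiar from hard rods \cite{Percus}. With $t=-\mathcal P'/\mathcal P$ and $c=\theta-\log\beta$, its leading WKB approximation is \eqref{eq:eos}. It is a natural candidate to replace, at general $N$, the differential equations of \cite{LZ}. One would then expect its higher WKB orders to give the vacuum eigenvalues of all the local integrals of motion. Establishing this, and reducing the delay equation to those differential equations at $N=1,2,3$, are open problems.

\appendix
\section{Some power counting}

\subsection{Removing the mode cutoff}\label{app:field}

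The observables used in the text are functions of finitely many modes $u_k$ and of contour integrals involving $F(z)$ and fixed matrix elements of $G(z)$. This class contains $\lambda_n$, $\sigma_n$, $\bar\sigma_n$ and the invertible factor in \eqref{eq:unit}. It also contains the sum over $m$ in \eqref{eq:sum}, and the sum of the observables used to eliminate its terms with $m\ne n$. To see this, use partial fractions in $Q(\lambda_m)$ together with
\begin{equation}
G_{-1,0}(z)=\sum_m\frac{Q'(\lambda_m)\,\sigma_m}{Q(\lambda_m)-Q(z)},\qquad\sum_mQ'(\lambda_m)\,\sigma_m=-u_{-1}.
\end{equation}
The first relation is the spectral decomposition of $G$, and the second is \eqref{eq:TQ}.

\paragraph{Convergence.}
Expand determinants and resolvents in $u$, representing them by closed and open $X$ lines. For $\beta>0$ all propagators are $O(1/|k|)$, and all vertices are trivalent and constant. A subgraph with $\ell\ge1$ loops and $e$ legs has degree of divergence $3-2\ell-e$. Tadpoles vanish because $u$ has no zero mode. By the power-counting theorem \cite{Wein}, every graph other than the one-loop vacuum graphs converges absolutely.

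\paragraph{The Schwinger--Dyson identity.}
At finite $K$, integration by parts holds exactly for the truncated flow $T^K$, defined by $T^Ku_k=\chi_k\,k\psi_k$. Here $\chi_k=1$ for $|k|\le K$ and $\chi_k=0$ otherwise. There are two error terms in \eqref{eq:SD}.

The first comes from $T-T^K$ acting on $\mathcal O$ or $\mathcal A$. The quadratic part of $\mathcal I$ does not contribute, since $u_k=0$ for $|k|>K$. For the remaining terms, write
\[
k\psi_k=\frac{k}{|k|+x}\,\big(\eta_k-(u\psi)_k\big).
\]
The error is then a bounded four-valent vertex, restricted to $|k|>K$. Subgraphs containing it have degree $4-2\ell-e$, which is negative unless the vertex is contracted with itself. A nonzero self-contraction is bounded by $\sum1/|p|$ over $|p|\le K<|p+p'|$, where $p'$ is the momentum of $\psi$. This is $O(\log(2+|p'|))$ uniformly in $K$, and it tends to zero at fixed $p'$. The error therefore vanishes by dominated convergence.

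The second comes from the divergence. With the cutoff, the factor $l-k$ in \eqref{eq:div} becomes
\[
l\chi_l-k\chi_k=(l-k)\chi_l+k(\chi_l-\chi_k).
\]
The first term truncates a convergent sum. The second requires $k\ne l$, so $(B^{-1})_{kl}$ contains both free propagators $1/(|k|+x)$ and $1/(|l|+x)$. The factor $k$ cancels one of them, again leaving a bounded four-valent vertex. Its self-contraction is bounded by $\sum_l|\chi_l-\chi_{l-p'}|/(|l|+x)$, which has the same two properties as before. This error also vanishes, proving \eqref{eq:SD}.

\paragraph{High gaps.}
The graphs for $\lambda_n-n-x$ would cancel if $\Sigma$ were the identity. Only terms in which the $X$ line travels from mode $n$ to a negative mode remain. These are tails of sums of degree at most $-1$, so an insertion of $\lambda_n-n-x$ is $O(1/n)$ up to logarithms. By \eqref{eq:product}, setting $\gamma_k=0$ for $k>M$ then changes $\langle\Phi\rangle$ by an amount that vanishes as $M\to\infty$. This justifies the infinite sum $\sum_k\gamma_k\Phi_k$ in the uniqueness argument.

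\paragraph{The average of the regulator.}
Equation \eqref{eq:euler} involves $\mathcal I$, which is a limit of the observables considered so far:
\[
\frac{x^3}3-\mathcal I=\lim_{p\to\infty}p^2\log\frac{F}{F_0}\Big(-\frac12+ip\Big).
\]
The quadratic vertex on the right is bounded by its limit, by \eqref{eq:quad} and \eqref{eq:product}. A vertex with $j\ge3$ legs is $O(p^{3-j})$, because its $j$ propagators are $O(1/(|m|+p))$. Self-contractions of these vertices cost only powers of $\log p$. So the limit can be taken inside every graph with two or more loops.

The same is true for the rod graphs described below. The function $p^2\log(Q+p^2+\frac14)$ has first derivative bounded by $Q'$, and its higher derivatives are bounded uniformly in $p$. Hence the two averages in \eqref{eq:euler} agree for $\ell\ge2$.

\subsection{The rod integral at large $R$}\label{app:rod}

Let $\bar t_k$ be the value of $t_k$ at $\gamma=0$. The exponent in \eqref{eq:rods} is
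\begin{equation}
-\sum_k\bar t_k\gamma_k-\sum_n\sum_{j\ge2}\frac{W^{(j)}(n+x)}{j!}\Big(\sum_{k>n}\gamma_k\Big)^j .
\end{equation}
Under the first term the $\gamma_k$ are independent exponential variables, with $r$-th cumulant $(r-1)!\,\bar t_k^{-r}$. Therefore $\log\Xi_{\rm rod}$ equals $-\sum_k\log\bar t_k$ plus a sum over connected bipartite graphs, built from:
\begin{itemize}
\item rod vertices with label $n$, valence $j\ge2$ and weight $-W^{(j)}(n+x)$;
\item gap vertices with label $k$, valence $r\ge1$ and weight $(r-1)!\,\bar t_k^{-r}$;
\item edges, each imposing $k>n$ on its endpoints.
\end{itemize}
Finitely many graphs contribute at each order in $1/N$.

\paragraph{Large labels.}
Suppose $a$ rod vertices and $b$ gap vertices have large labels, and let $e$ be the number of edges at those gap vertices. These include all edges of the $a$ rod vertices, so $e\ge2a$ and $e\ge b$. Since $\bar t_k\sim\beta k^2$ and $W^{(j)}=O(1)$, the degree of divergence is at most $a+b-2e<0$. All graphs therefore converge as $M\to\infty$.

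\paragraph{Labels of order $R$.}
Take $x\propto R$. Then $W^{(j)}=O(R^{-j})$ and $\bar t_k$ is of order one, while each label sum gives a factor $R$. A graph with $c$ independent cycles thus scales as $R^{1-c}$.

\paragraph{Small labels.}
For $k\ll R$ we have $\bar t_k\sim k/R$. Suppose $a$ vertices have labels of order $\nu R$ or less, with $\nu\ll1$, and let $e$ be the number of edges at the gap vertices among them. Because $k>n$, these edges lie inside the chosen set. The region therefore has relative weight $\nu^{a-e}$, with $a-e\ge1-c$. For trees the exponent is positive, so their sums converge to integrals. For $c\ge1$, the bound $\nu\ge1/R$ limits the total enhancement from nested regions to $R^{c-1}$ times logarithms.

Graphs with cycles thus grow at most like a power of $\log R$, and only trees contribute to the term linear in $R$. The same estimates hold after applying $R\,\partial_x$ any number of times. Consequently the $x$ integral contributes to that term only through its saddle-point value.

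Finally, the sum of trees is obtained by replacing each cumulant generating function with its Legendre transform and extremizing. For a gap variable the generating function is $-\log t$, and its transform is $\operatorname{ext}_t(t\gamma-\log t)=1+\log\gamma$. Applied to \eqref{eq:main}, this gives \eqref{eq:mf}.

\end{document}
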